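\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\numberwithin{equation}{section}

\newcommand\ql{\overline{\mathbb Q}_\ell}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\Gm{\mathbb G_m}
\newcommand\bA{\mathbf A}
\newcommand\bB{\mathbf B}
\newcommand\bG{\mathbf G}
\newcommand\bH{\mathbf H}
\newcommand\bL{\mathbf L}
\newcommand\bM{\mathbf M}
\newcommand\bT{\mathbf T}
\newcommand\bU{\mathbf U}
\newcommand\bX{\mathbf X}
\newcommand\bY{\mathbf Y}
\newcommand\fa{\mathfrak a}
\newcommand\fg{\mathfrak g}
\newcommand\fm{\mathfrak m}
\newcommand\ft{\mathfrak t}
\newcommand\fu{\mathfrak u}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\wt{\widetilde}
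\newcommand\rs{\mathrm{rs}}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\Ann{Ann}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Fr{Fr}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Lang{Lang}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\tr{tr}

\begin{document}

\title{$\gamma$-sheaves on reductive groups over finite rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split reductive group and let $\rho$ be a Weyl invariant
representation of its dual torus. Over a finite field, Braverman and Kazhdan
attached to $\rho$ a perverse sheaf on $G$. They conjectured that its trace
function acts on Deligne--Lusztig representations by products of Gauss sums,
and this is now a theorem. We extend the theorem to every finite local ring $R$
with a primitive additive character, for instance $\ZZ/p^r$ or
$\mathbb F_q[t]/t^r$.

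For $R$ not a field we construct a perverse sheaf on the Greenberg transform of
$G$ whose trace function acts by the expected Gauss sums on all cohomology groups
of the higher Deligne--Lusztig varieties. There is no restriction on $G$, on
$\rho$, on the residue characteristic or on the character of the torus.
We also prove over such rings the vanishing, multiplicativity and exactness
statements which Braverman and Kazhdan conjectured over fields.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Notation}
Throughout, $R$ is a finite commutative local ring with maximal ideal $\fm$ and
residue field $F=\mathbb F_q$ of characteristic $p$, and $|R|=q^r$. We fix a prime
$\ell\ne p$, an identification $\ql\simeq\mathbb C$ and a square root $q^{1/2}$.
We also fix an additive character $\psi$ of $R$ which is \emph{primitive}: its
kernel contains no non-zero ideal. Such a character exists exactly when
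$\Ann(\fm)$ is generated by one element $s$, and then $\Ann\Ann(\fa)=\fa$ for
every ideal $\fa$. Examples are the quotients $\mathcal O/\varpi^r$ of the ring of
integers of a local field, and $F[x,y]/(x^2,y^2)$. Put $\psi_0(a)=\psi(sa)$ for
$a\in F$. Except when discussing earlier work \emph{we assume $r\ge2$}, so that
$s\in\fm$ and $s^2=0$.

For a perfect $F$-algebra $A$ let $R_A=R\otimes_{\mathbb W(F)}\mathbb W(A)$, where
$\mathbb W$ denotes Witt vectors. If $X$ is a scheme of finite type over $R$ or
$\ZZ$, the boldface letter $\bX$ denotes its perfect Greenberg transform
$A\mapsto X(R_A)$. Thus $\bX(F)=X(R)$. We write $X_0$ for $X\otimes F$ (or its
perfection), and $x\mapsto\bar x$ for the map $\bX\to X_0$. For a finite extension
$F'/F$ the ring $R'=R_{F'}$ carries the primitive character $\psi\circ\Tr$.
Identities between trace functions are always meant over all $R'$.

We write $\chi(K)$ for the trace function of a Weil complex $K$, and
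$K\la a\ra=K[a](a/2)$. The sign $\int$ denotes direct image with compact supports,
and $\cL_\psi(f)$ is the rank one local system with trace function $\psi(f)$.
By Chebotarev's theorem, a geometrically irreducible perverse Weil sheaf is
determined among all perverse Weil sheaves by its trace functions. On a group,
$\star$ and $*$ are the convolutions with and without compact supports, and $\iota$
is the inversion. Both the constant sheaf on a subgroup $\bH$ and its trace function
are denoted by $\delta_H$. Functions on a finite group are multiplied in the group
algebra.

Finally, $G$ is a split connected reductive group over $\ZZ$, with Borel subgroup
$B=TU$ and Weyl group $W$. For $w\in W$ let $T_w$ be the finite group of fixed points
of $w\Fr$ on $\bT$. A character $\theta$ of $T_w$ defines a representation
$H_{\theta,w}$ of $G(R)$. It is the $\theta$-part of the total cohomology of a
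Deligne--Lusztig variety (\cite{DL,Lu,St}; see \ref{SS:DL}). We take the direct sum
of the cohomology groups, so that nothing cancels.

\subsection{$\gamma$-functions for $\GL(n)$}
For an irreducible representation $\pi$ of $\GL(n,R)$ define the scalar
$\gamma_\psi(\pi)$ by
\[
(-1)^{rn}|R|^{-n^2/2}\sum_{g\in\GL(n,R)}\psi(\tr g)\pi(g)
=\gamma_\psi(\pi)\cdot\mathrm{Id}.
\]
These sums go back to Lamprecht \cite{Lam}; see also \cite{BF}. Let $c(w)$ be the
number of cycles of $w\in S_n$, and put
\[
\gamma_{w,\psi}(\theta)=(-1)^{rc(w)}|R|^{-n/2}\sum_{t\in T_w}\psi(\tr t)\theta(t).
\]
This is a product of $c(w)$ normalized Gauss sums over rings of the form $R'$.
For a field the next statement is Kondo's formula \cite{Ko}.

\begin{Thm}\label{T:gln}
If $\pi$ occurs in $H_{\theta,w}$, then $\gamma_\psi(\pi)=\gamma_{w,\psi}(\theta)$.
\end{Thm}

\subsection{Arbitrary groups}
Let $\rho=(\lambda_1,\dots,\lambda_n)$ be a $W$-invariant collection of cocharacters
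of $T$, repetitions being allowed. Let
\[
p_\rho:\Gm^n\to T,\qquad p_\rho(x)=\lambda_1(x_1)\cdots\lambda_n(x_n).
\]
Given $w\in W$, choose any $w'\in S_n$ with $p_\rho w'=wp_\rho$ and set
\[
\gamma_{w,\rho,\psi}(\theta)=\gamma_{w',\psi}(\theta\circ p_\rho).
\]
Following \cite{BK}, call $\rho$ \emph{good} if some character $\sigma$ of $G$
satisfies $\la\sigma,\lambda_i\ra>0$ for all $i$.

For $R=F$ and good $\rho$, Braverman and Kazhdan \cite{BK} constructed an irreducible
perverse sheaf on $G$. They conjectured that its trace function has these Gauss sums
as eigenvalues, and proved it for $\GL(n)$ and in semisimple rank at most one. Laumon
and Letellier \cite{LL} proved it in general. The stronger vanishing conjecture of
\cite{BK} was proved by Cheng and Ng\^o \cite{CN} for $\GL(n)$, and by Chen \cite{Ch}
for almost all $p$; see \cite{BD} for all $p$. The exactness conjecture of \cite{BK}
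was proved for $D$-modules by Gannon and Ginzburg \cite{GG}. All of this concerns
fields. Here we treat all the remaining rings $R$.

The $W$-invariant polynomials $P=\prod_i\lambda_i$ and $S=\sum_i\lambda_i$ on $\ft^*$
extend to invariant polynomials on $\fg^*$ (see \ref{SS:groth}). Let
$\Lambda=\{P\ne0\}\subset\fg^*$. We call $\xi\in\fg^*(F)$ a \emph{leading term} of an
irreducible representation $\pi$ of $G(R)$ if the character
$1+sv\mapsto\psi_0(\la\xi,v\ra)$ of the subgroup $1+s\fg(F)$ occurs in $\pi$.
The leading terms of $\pi$ form one $G(F)$-orbit. Our main result is the following.

\begin{Thm}\label{T:main}
For all $R$, $G$ and $\rho$ there is a conjugation equivariant perverse Weil sheaf
$\Phi=\Phi_{G,\rho,\psi}$ on $\bG$ with the following properties.
\begin{enumerate}
\item For every $w$ and $\theta$, the function $\chi(\Phi)$ acts on $H_{\theta,w}$ as
the scalar $\gamma_{w,\rho,\psi}(\theta)$. The same holds over every $R'$.
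\item On any irreducible representation $\pi$ of $G(R)$, the function $\chi(\Phi)$ acts
by a scalar of absolute value $1$ if the leading terms of $\pi$ lie in $\Lambda$, and by
$0$ otherwise.
\item $\Phi\ne0$ if and only if no $\lambda_i$ is divisible by $p$. If this holds and
$\rho$ is good, then $\Phi$ is geometrically irreducible.
\item In the latter case assume also that no coroot is divisible by $p$ (this is
automatic for odd $p$). Then $\Phi$ is the only geometrically irreducible perverse Weil
sheaf satisfying \textup{(1)}.
\end{enumerate}
\end{Thm}

Parts (1)--(3) also hold for non-split groups; see \ref{SS:nonsplit}. The other
conjectures of \cite{BK} hold over $R$ as well.

\begin{Thm}\label{T:prop}\leavevmode
\begin{enumerate}
\item Let $Q=MU_Q$ be a parabolic subgroup containing $T$. The direct image with compact
supports of $\Phi_{G,\rho,\psi}$ on $\bG/\bU_Q$ is $\Phi_{M,\rho,\psi}$, extended by
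zero from $\bM$.
\item $\Phi_{G,\rho_1\oplus\rho_2,\psi}\simeq\Phi_{G,\rho_1,\psi}\star\Phi_{G,\rho_2,\psi}$.
If $\rho_1\oplus\rho_2$ is good, the same is true for $*$.
\item The functor $A\mapsto\Phi_{G,\rho,\psi}\star A$ is exact for the perverse
$t$-structure on all constructible complexes on $\bG$. If $\rho$ is good, the same is
true for $*$.
\end{enumerate}
\end{Thm}

The sheaf is built from an equivariant morphism $h:\Lambda\to G$ which extends
\begin{equation}\label{E:hT}
h_T(\eta)=\prod_i\lambda_i(\la\eta,\lambda_i\ra),\qquad\eta\in\ft^*\cap\Lambda .
\end{equation}
For rings such as $\mathcal O/\varpi^{2m}$ this morphism gives the eigenvalue on every
irreducible representation. For $\GL(n)$ and the standard $\rho$ the result is
Lamprecht's formula.

\begin{Thm}\label{T:even}
Suppose that $R$ has an ideal $\fa$ with $\fa=\Ann(\fa)$. Let $\pi$ be a representation
of $G(R)$ and let $\xi\in\Lambda(R)$. On the subspace of $\pi$ where each $1+v$,
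$v\in\fg\otimes\fa$, acts by $\psi(-\la\xi,v\ra)$, the function $\chi(\Phi)$ acts as
$\psi(S(\xi))\,\pi(h(\xi))$.
\end{Thm}

For other rings we give no closed formula for the eigenvalues on representations which
occur in no $H_{\theta,w}$. Our proofs use $r\ge2$ and give nothing new for fields.

\subsection{Method and earlier work}
The sheaf of \cite{BK} is the $W$-invariant part of an induced sheaf. That construction
uses the smallness of the Grothendieck--Springer map, which for $r\ge2$ is neither small
nor proper. We quantize the graph of $h$ instead. It is a smooth Lagrangian in $T^*G$, and
Section~\ref{S:phase} adapts to $\ell$-adic sheaves the calculus of Lagrangian
distributions of Maslov and H\"ormander \cite{Ho}. The Lagrangian determines a sheaf
locally, up to a rank one local system. The main step is to choose these local systems
consistently in every characteristic.

Over $\mathbb C$, formula \eqref{E:hT} is Teleman's Euler Lagrangian \cite{Te}. We spread
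it over $\fg^*$ using Ng\^o's regular centralizers \cite{Ng}; compare \cite{GG}. The
Fourier transform along the last congruence subgroup was used by Bezrukavnikov and Chan
\cite{BC} to study generic parabolic induction. The partial Frobenius of
Section~\ref{S:DL} is borrowed from the theory of shtukas, and Proposition~\ref{P:ST} is
modelled on V.~Lafforgue's identity between excursion and Hecke operators \cite{Laf}. The
closest earlier result over rings known to us is due to Z.~Chen
\cite[Proposition~5.1]{ZC}. He compares the $\gamma$-functions of higher Deligne--Lusztig
characters with those of tori in the case of $p$-constant parameters.

\section{Stationary phase}\label{S:phase}

This section attaches sheaves on $\bX$ to Lagrangians in $T^*X$. Here $X$ is smooth over
$R$ of relative dimension $d$.

\subsection{The functor $\mu$}
The vector bundle $TX_0$ acts on $\bX$ over $X_0$. We write the action as
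$x\mapsto x+sv$, so that $f(x+sv)=f(x)+s\,df(v)$ for any function $f$. For a complex $K$
on $\bX$ define $\mu K$ on $\bX\times_{X_0}T^*X_0$ by
\[
(\mu K)_{(x,\xi)}=\int_v K_{x+sv}\otimes\cL_{\psi_0}(-\la\xi,v\ra)\la2d\ra .
\]
This is an inverse image to a vector bundle followed by a Fourier--Deligne transform.
Hence $\mu$ is $t$-exact and fully faithful, and it preserves irreducibility. Also
$\int_\xi\mu K=K$.

Call a complex $N$ \emph{homogeneous} if
$N_{(x+sv,\xi)}\simeq N_{(x,\xi)}\otimes\cL_{\psi_0}(\la\xi,v\ra)$ as complexes in
$(x,\xi,v)$. Every $\mu K$ is homogeneous. Conversely, Fourier inversion gives
$\mu(\int_\xi N)\simeq N$ for homogeneous $N$. So if $E$ is a local system on a locally
closed subset of $T^*X_0$, extended by zero, we may define $E\cdot K$ by
$\mu(E\cdot K)=E\otimes\mu K$.

For $X=G$ we identify $T^*G$ with $G\times\fg^*$ so that the Liouville form is
$\la\xi,dg\,g^{-1}\ra$. For $\xi\in\fg^*(F)$ let $e_\xi$ be the idempotent supported on
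$1+s\fg(F)$ with $e_\xi(1+sv)=q^{-d}\psi_0(\la\xi,v\ra)$. Then
$\chi(\mu K)(\cdot,\xi)=e_\xi\,\chi(K)$.

\begin{Lem}\label{L:morse}
Let $A$ be the perfection of a finitely generated $F$-algebra. Let
$f=f(0)+\beta+(\text{higher terms})\in R_A[[y_1,\dots,y_k]]$, where $\beta$ is a quadratic
form whose polar form $b$ is invertible. Then
\[
\int_{\bar y=0}\cL_\psi(f)\simeq\cL_\psi(f(0))\otimes E\la-rk\ra ,
\]
where $E$ is a rank one local system on $\operatorname{Spec}A$. It depends only on
$\beta\bmod\fm$ and commutes with base change.
\end{Lem}

\begin{proof}
Every homogeneous polynomial of degree $j\ge2$ is of the form $b(y,\epsilon(y))$ with
$\epsilon$ of degree $j-1$. So successive substitutions $y\mapsto y-\epsilon(y)$ remove the
higher terms; finitely many suffice because $\fm$ is nilpotent. In the same way, linear
substitutions congruent to $1$ replace $\beta$ by the Teichm\"uller lift of
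$\beta\bmod\fm$. It remains to treat $f=\beta$.

Write $\beta(y)=b(y,\epsilon y)$. Then $\beta(y+y')-\beta(y')=b(y,y'+\epsilon y)$, so
$\beta\oplus(-\beta)$ is equivalent to $\sum y_iy_i'$. Since $\psi$ is primitive, the
integral of $\cL_\psi(y_iy_i')$ over $\bar y_i=0$ vanishes unless $y_i'$ is a multiple of
$s$. Hence the integral over both variables is $\ql\la-2r\ra$. By the K\"unneth formula,
the integrals for $\beta$ and $-\beta$ have tensor product $\ql\la-2rk\ra$. So each is a
shifted rank one local system. The two shifts agree, because $\beta$ and $-\beta$ are
equivalent at every geometric point.
\end{proof}

\subsection{Phases}
A \emph{Lagrangian} is a locally closed subscheme $L\subset T^*X$, smooth over $R$ of
relative dimension $d$, together with a function $S$ on $L$ such that $dS$ is the
restriction of the Liouville form.

Let $Z$ be smooth over $R$, let $a:Z\to X$ be a morphism and let $f$ be a function on $Z$.
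Put
\[
K_f=a_!\cL_\psi(f)\la r\dim Z_0\ra,\qquad
C_f=\{(z,\xi)\in Z\times_XT^*X: df=a^*\xi\}.
\]
We call $f$ a \emph{phase} for $(L,S)$ if the scheme $C_f$ projects isomorphically onto
$L$, and $f=S$ on it. The resulting map $L\to Z$ is written $l\mapsto z(l)$.

Choose local \'etale coordinates $x_1,\dots,x_d$ on $X$, with dual coordinates
$\zeta_1,\dots,\zeta_d$. A Lagrangian subspace is transversal to one of the coordinate
Lagrangian subspaces. So $L$ is covered by open sets on which
$y=(x_I,\zeta_J):L\to\mathbb A^d$ is \'etale for some partition
$\{1,\dots,d\}=I\sqcup J$. Suppose that $L$ is one of these open sets. Then
$\bX\times_{X_0}L_0$ is closed in $\bA^d\times L_0$ via $x$, and
$\bL=\bA^d\times_{\mathbb A^d_0}L_0$ is closed in $\bA^d\times L_0$ via $y$.

Let $\mathcal F$ be the Fourier transform on $\bA^d\times L_0$ in the variables $x_J$, with
kernel $\cL_\psi(-\sum_Jx_jy_j)\la r|J|\ra$. It is an equivalence because $\psi$ is
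primitive. By Artin's theorem both $\mathcal F$ and its inverse are left $t$-exact, so
$\mathcal F$ is $t$-exact.

\begin{Prop}\label{P:phase}
In this situation $(L,S)$ has a phase. For any phase $f$ the complex $\mu K_f$ vanishes
outside $L_0$, and locally on $L_0$
\[
\mathcal F(\mu K_f|_{L_0})\simeq
\cL_\psi\Bigl(S-\sum_J\zeta_jx_j\Bigr)\otimes E_f\la rd\ra .
\]
Here $E_f$ is a rank one local system on $L_0$, and the right side is a sheaf on $\bL$.
\end{Prop}

\begin{proof}
For existence take $Z=L\times_{\mathbb A^I}X$ and
$f(l,x)=S(l)+\sum_J\zeta_j(l)(x_j-x_j(l))$. The map $Z\to X$ is smooth with fibre
coordinates $\zeta_J$, and $\partial f/\partial\zeta_j=x_j-x_j(l)$. Hence
$C_f=L\times_{\mathbb A^d}X$, which contains $L$ as an open subscheme. We remove the rest
of $C_f$ from $Z$.

Now let $f$ be any phase. Up to shift and twist, $(\mu K_f)_{(x,\xi)}$ is the integral of
$\cL_\psi(f(z)-s\la\xi,v\ra)$ over the pairs $(z,v)$ with $a(z)=x+sv$. For a tangent vector
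$u$ at $\bar z$, the substitution $(z,v)\mapsto(z+su,v+da(u))$ adds
$s\la df-a^*\xi,u\ra$ to the argument. So only pairs with $(\bar z,\xi)\in C_f$
contribute. This proves the vanishing, and over $c\in L_0$ we may restrict to
$\bar z=z(c)$.

Consequently $\mathcal F(\mu K_f|_{L_0})$ at $(y,c)$ is the integral of
\[
\cL_\psi\Bigl(f(z)-s\la\zeta(c),v\ra-\sum_Jy_j\,(x_j(z)-sv_j)\Bigr)
\la r\dim Z_0+2d+r|J|\ra
\]
over the pairs with $\bar z=z(c)$ and $x_I(z)=y_I+sv_I$. Integration over $v_J$ forces
$\bar y_J=\zeta_J(c)$, so $(y,c)$ is a point $l$ of $\bL$. Let $u_i$ be the image in $TZ$
of $\partial/\partial y_i$. The substitution $z\mapsto z+s\sum_Iv_iu_i$ removes $v_I$ from
the constraint. It also removes $v_I$ from the integrand, since $df=a^*\xi$ at $z(c)$. So
the variables $v$ contribute $\la-2d\ra$.

We are left with the integral of $\cL_\psi(f-\sum_Jy_jx_j)$ over the points of
$\{x_I=y_I\}\subset Z$ which reduce to $z(c)$. This scheme is smooth there, of relative
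dimension $\dim Z_0-|I|$. By Lagrange multipliers, the critical scheme of the function on
it is a fibre of the \'etale map $y:C_f\to\mathbb A^d$. So $z(l)$ is a non-degenerate
critical point, and Lemma~\ref{L:morse} gives the formula.
\end{proof}

We say that $K$ has \emph{type} $(L,S)$ if $\mu K$ vanishes outside $L_0$ and is, Zariski
locally on $L_0$, of the form $E\otimes\mu K_f$. Here $f$ is a phase for an open part of
$L$, and $E$ is a rank one local system. The map $\bL\to L_0$ is a fibration in affine
spaces, so Proposition~\ref{P:phase} has the following consequences.

\begin{Cor}\label{C:type}
Let $K$ and $K'$ have type $(L,S)$, and let $N$ be the restriction of $\mu K$ to
$\bX\times_{X_0}L_0$.
\begin{enumerate}
\item $K'\simeq E\cdot K$ for a unique rank one local system $E$ on $L_0$.
\item $N$ is perverse, and it is the Goresky--MacPherson extension of its restriction over
any dense open subset of $L_0$. Its inverse image over any geometrically connected variety
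\'etale over $L_0$ is geometrically irreducible.
\item For $c\in L_0(F')$, the function $\chi(N)$ is not identically zero above $c$.
\end{enumerate}
\end{Cor}

In (1), $E$ is the sheaf of local homomorphisms from $\mu K$ to $\mu K'$. We say that
$K'$ and $K$ \emph{differ by} $E$.

\begin{Lem}\label{L:funct}
The external product of complexes of types $(L,S)$ and $(L',S')$ has type
$(L\times L',S+S')$. Next, let $K$ have type $(L,S)$, let $b:X\to Y$ be a morphism of
smooth schemes, and put
\[
b_*L=\{(l,\xi)\in L\times_YT^*Y: b^*\xi=l\}.
\]
Suppose that $b_*L$ is smooth of relative dimension $\dim Y_0$ and that $b_*L\to T^*Y$ is a
locally closed embedding. Then $b_!K$ has type $(b_*L,S)$. Both operations are compatible
with twisting by local systems.
\end{Lem}

\begin{proof}
Sums of phases are phases. A phase $(Z,a,f)$ for $L$ gives the phase $(Z,ba,f)$ for $b_*L$.
It remains to see that the operations are local on the Lagrangians and commute with twists.
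This is clear for products. For $b_!$, averaging over the action of $TX_0$ gives
\[
(\mu\,b_!K)_{(y,\xi)}=\int_{b(x)=y+sv}(\mu K)_{(x,b^*\xi)}\otimes
\cL_{\psi_0}(-\la\xi,v\ra)\la2\dim Y_0\ra .
\]
By hypothesis, at most one point $(\bar x,b^*\xi)$ of $L_0$ contributes.
\end{proof}

The lemma applies in particular to convolution. A constant sheaf is a shift of $K_f$ with
$f=0$. We suppress such shifts when they are the same for the two complexes being compared.

\section{Central sheaves and Deligne--Lusztig representations}\label{S:DL}

\subsection{Deligne--Lusztig representations}\label{SS:DL}
Let $\Lang(x)=x^{-1}\Fr(x)$. Choose a representative $\dot w$ of $w$ in the derived group,
and let
\[
\bX_w=\{x\in\bG:\Lang(x)\in\bU\dot w\bU\}.
\]
The group $G(R)\times T_w$ acts by $x\mapsto gxt$. We let $H_{\theta,w}$ be the
$\theta$-isotypic part of $H_c^*(\bX_w,\ql)$. For $R=\mathcal O/\varpi^r$ the variety
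$\bX_w$ differs from those of \cite{Lu,St} only by fibrations in affine spaces. For $w=1$
we get the representation induced from the character $\theta$ of $B(R)$.

The leading term of $\theta$ is the $w\Fr$-fixed element $\eta\in\ft^*(\overline F)$ with
$\theta(1+sy)=\psi_0(\la\eta,y\ra)$.

\begin{Lem}\label{L:lead}
Let $\xi$ be a leading term of a constituent of $H_{\theta,w}$. Then there is $x\in\bX_w$
such that $\Ad_{\bar x}^{-1}\xi$ vanishes on $\fu$ and restricts to $\eta$ on $\ft$.
\end{Lem}

\begin{proof}
Project $\bX_w$ to $\bG/(1+s\fg)$. The fibre through $x$ consists of the points $(1+sv)x$
with $v$ in the group
\[
\Gamma=\{v:\Fr v-v\in\Ad_{\bar x}\fu+\Ad_{\Fr\bar x}\fu\}.
\]
The pair of characters given by $\xi$ and $\eta$ occurs in the cohomology of some fibre.
That cohomology is the regular representation of $\pi_0(\Gamma)$, which is a quotient of
$\fg(F)$. The character given by $\xi$ factors through $\pi_0(\Gamma)$ only if
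$\cL_{\psi_0}(\xi)$ is trivial on $\Ad_{\bar x}\fu+\Ad_{\Fr\bar x}\fu$, that is, only if
$\xi$ vanishes there. It is then given by $v\mapsto\psi_0(\la\xi,v\ra)$ on all of $\Gamma$.
Finally, $1+sy\in T_w$ acts on the fibre as translation by $\Ad_{\bar x}y$.
\end{proof}

\subsection{The partial Frobenius}
Let $\bH$ be a connected affine group with a Frobenius map $\Fr$, and let $H$ be its group
of fixed points. For a complex $A$ on $\bH$ over $\overline F$ put
$\cH(A)=H_c^*(\bH,\Lang^*A)$. The group $H$ acts on it through left translations. We have
\[
\cH(A\star A')=H_c^*\bigl(\bH\times\bH,\;A_{x^{-1}y}\otimes A'_{y^{-1}\Fr x}\bigr).
\]
So inverse image under $(x,y)\mapsto(y,\Fr x)$ is an $H$-equivariant isomorphism
\begin{equation}\label{E:cyc}
\cH(A\star A')\simeq\cH(\Fr^*A'\star A),
\end{equation}
natural in $A$ and $A'$.

Let $\Phi$ be a conjugation equivariant, geometrically irreducible perverse Weil sheaf on
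$\bH$. Call it \emph{admissible} if, for every irreducible perverse sheaf $A$ over
$\overline F$, the complex $\Phi\star A$ is perverse and has only scalar endomorphisms. Let
$\gamma_\Phi(\pi)$ be the scalar by which $\chi(\Phi)$ acts on an irreducible representation
$\pi$ of $H$. Put $K=\iota^*\Phi$. Equivariance, \eqref{E:cyc} and the Weil structure give a
natural automorphism
\[
\varphi_A:\ \cH(K\star A)\simeq\cH(A\star K)\simeq\cH(\Fr^*K\star A)\simeq\cH(K\star A).
\]
For $A=\delta_1$ this is the usual Frobenius on $\cH(K)$.

\begin{Prop}\label{P:ST}
Let $\Phi$ be admissible. Then $\cH(K)$ sits in degree $0$, and it contains every $\pi$ with
$\gamma_\Phi(\pi)\neq0$. There is a constant $\kappa\ne0$ with the following property. If
$\pi$ occurs in some $\cH(K\star A)$, then $\varphi_A$ acts on the $\pi$-isotypic part by a
scalar $z(\pi)$ independent of $A$, and
\[
\gamma_\Phi(\pi)\in\kappa\,\QQ_{>0}\,z(\pi).
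\]
\end{Prop}

\begin{proof}
The local system $\cL_\pi=\Hom_H(\pi,\Lang_!\ql)$ is irreducible because $\bH$ is connected.
By the projection formula,
\[
\Hom_H(\pi,\cH(K\star A))=H_c^*(\bH,A\otimes(\Phi\star\cL_\pi)).
\]
The dual of this functor of $A$ is represented by the Verdier dual of $\Phi\star\cL_\pi$. By
Yoneda's lemma and admissibility, $\varphi$ acts on it by a scalar $z(\pi)$.

The complex $\Phi\star\cL_\pi[\dim\bH]$ is perverse. It is equivariant for the transitive
action $a\mapsto y^{-1}a\Fr(y)$. So $\Phi\star\cL_\pi$ is a local system in degree $0$, of
some rank $m_\pi$. Taking $A=\delta_1$, we see that $\cH(K)=\bigoplus m_\pi\pi$ sits in
degree $0$. Moreover $m_\pi>0$ if $\pi$ occurs in some $\cH(K\star A)$.

For $g\in H$ the Lefschetz formula gives
\[
\Tr(g\varphi_{\delta_1},\cH(K))=\sum_{\Fr x=gx}\chi(K)(x^{-1}gx).
\]
Conjugation by $x$ identifies $K_{x^{-1}gx}$ with $K_g$. It changes the Frobenius by the
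action of $g$ on $K_g$ as an element of its own centralizer. As $g$ varies in $\bH$, these
actions form an automorphism of $K$, and this is a scalar. So the sum equals
$\kappa^{-1}|H|\chi(\Phi)(g^{-1})$ for a constant $\kappa$. On the other hand,
$|H|\chi(\Phi)(g^{-1})=\sum_\pi\gamma_\Phi(\pi)\dim\pi\,\Tr\pi(g)$. Comparing coefficients,
we get $\gamma_\Phi(\pi)\dim\pi=\kappa\,m_\pi z(\pi)$.
\end{proof}

\begin{Prop}\label{P:DL}
Let $\Phi$ be admissible on $(\bG,\Fr)$, and let $\Psi$ be admissible on $(\bT,w\Fr)$. Assume
that $\Phi\star\delta_U\simeq\Psi\star\delta_U$ over $\overline F$. Then there is a constant
$c\ne0$ such that
\[
\gamma_\Phi(\pi)\in c\,\QQ_{>0}\,\gamma_\Psi(\theta)
\]
whenever $\pi$ occurs in $H_{\theta,w}$ and $\gamma_\Psi(\theta)\ne0$.
\end{Prop}

\begin{proof}
Put $K=\iota^*\Phi$ and $K_T=\iota^*\Psi$. Let $A$ be the constant sheaf on $\bU\dot w\bU$,
extended by zero, and let $\omega$ be the dualizing complex of $\bU$. The canonical map
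$\delta_1\to\omega$ gives maps
\[
K\to K\star\omega\simeq K_T\star\omega\leftarrow K_T .
\]
They become isomorphisms after convolution with $A$ on either side, because all the resulting
complexes are $\bU$-biinvariant. They are compatible with a unique isomorphism
$\Fr^*K_T\simeq K_T$. By the naturality of \eqref{E:cyc} we may therefore compute $\varphi_A$
with $K_T$ in place of $K$, using \emph{some} isomorphism $K_T\star A\simeq A\star K_T$.

Both of these complexes are inverse images under the projection
$\bB\dot w\bB=\bT\cdot\bU\dot w\bU\to\bT$, whose fibres are affine spaces. So the isomorphism
between them comes from $\bT$. Let $\bY=\Lang^{-1}(\bB\dot w\bB)$, and let $t(x)\in\bT$ be
the projection of $\Lang(x)$. Then $\cH(K_T\star A)=H_c^*(\bY,t^*K_T)$. The map underlying
\eqref{E:cyc} is $x\mapsto x\,t(x)$.

Multiplication identifies $\bY$ with $\bX_w\times^{T_w}\bT$. In these terms
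$t(x_0t')=t'^{-1}\cdot w\Fr(t')$, so the map $x\mapsto x\,t(x)$ is $\mathrm{id}\times w\Fr$.
Let $\cH_w$ be the functor $\cH$ for $(\bT,w\Fr)$. We obtain
\[
\cH(K\star A)=\bigoplus_\theta H_{\theta,w}\otimes\cH_w(K_T)_\theta ,
\]
and $\varphi_A$ acts on the second factor through some isomorphism $(w\Fr)^*K_T\simeq K_T$.
Since $K_T$ is irreducible, this is a constant multiple of the given Weil structure. Now apply
Proposition~\ref{P:ST} to $\Psi$ and to $\Phi$.
\end{proof}

\section{$\gamma$-sheaves on tori}\label{S:tori}

\subsection{Definition}
Let $\tr(x)=x_1+\dots+x_n$ on $\Gm^n$. As in \cite{BK}, put
\[
\Phi_T=\Phi_{T,\rho,\psi}=(p_\rho)_!\cL_\psi(\tr)\la rn\ra,
\qquad\Phi_T^\vee=\iota^*\Phi_{T,\rho,\psi^{-1}} .
\]
Direct sums of collections $\rho$ correspond to convolutions. The permutation $w'$ defines a
Weil structure on $\Phi_T$ for $w\Fr$. Up to a sign depending only on $w'$, its trace function
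acts on $\theta$ by $\gamma_{w,\rho,\psi}(\theta)$.

The equation $d\tr=p_\rho^*\eta$ reads $x_i=\la\eta,\lambda_i\ra$. Thus $\tr$ is a phase for
the graph of $h_T$ over $\Lambda_T=\ft^*\cap\Lambda$, with the function $S$. In the same way,
the function $\tr$ on $\Gm^n\times U$ shows that the complex $\Phi_T\star\delta_U$ on $\bG$
has type
\begin{equation}\label{E:LB}
\{(h_T(\xi|_\ft)u,\xi):\ \xi\in\fu^\perp\cap\Lambda,\ u\in U\},
\end{equation}
again with the function $S(\xi)$.

\subsection{Gauss sums}\label{SS:gauss}
For a character $\vartheta$ of $R^\times$ let
$g(\vartheta,\psi)=\sum_{x\in R^\times}\vartheta(x)\psi(x)$. Then
\[
g(\vartheta,\psi)g(\vartheta^{-1},\psi^{-1})
=\sum_{a,y\in R^\times}\vartheta(a)\psi((a-1)y)
=|R|-|\fm|\sum_{a\in1+sR}\vartheta(a).
\]
This is $|R|$ if $\vartheta$ is non-trivial on $1+sR$, and $0$ otherwise. Hence
$|\gamma_{w,\rho,\psi}(\theta)|=1$ if the leading term of $\theta$ lies in $\Lambda_T$, and
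$\gamma_{w,\rho,\psi}(\theta)=0$ otherwise. For $w=1$ we get
\begin{equation}\label{E:unitT}
\chi(\Phi_T)\chi(\Phi_T^\vee)=\sum_{\eta\in\Lambda_T(F)}e_\eta
\qquad\text{in }\ql[T(R)].
\end{equation}

\section{The basic example}\label{S:gln}

Let $G=\GL(n)$ and let $\rho$ be standard. Identify $\fg^*$ with $\fg$ by the trace form. Then
$P=\det$, $S=\tr$, $\Lambda=\GL(n)$ and $h(\xi)=\xi$.

\begin{Prop}\label{P:gln}
The sheaf $K=\cL_\psi(\tr)\la rn^2\ra$ has type $(\{(h(\xi),\xi)\},S)$, and
$\chi(K)\delta_U=\chi(\Phi_T)\delta_U$.
\end{Prop}

\begin{proof}
We have $d\tr g=\tr(g\cdot dg\,g^{-1})$, so $\tr$ is a phase for this Lagrangian. Since $\psi$
is primitive, the sum of $\psi(\tr gu)$ over $u\in U(R)=1+\fu(R)$ vanishes unless $g\in B(R)$.
For $g\in B(R)$ it equals $|U(R)|\psi(\tr g)$.
\end{proof}

We now show that these two properties define the sheaf in general. Theorem~\ref{T:gln} will
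then be a special case of Theorem~\ref{T:main}.

\section{$\gamma$-sheaves: the main results}\label{S:main}

\subsection{Adapted pairs}\label{SS:groth}
Until the end of the proof of Proposition~\ref{P:h}, schemes are over $\ZZ$. The map
$\nu:G\times^B\fu^\perp\to\fg^*$ is proper and surjective. Every $f\in\ZZ[\ft^*]^W$ determines
an invariant polynomial on $\fg^*$ which equals $f(\xi|_\ft)$ on $\fu^\perp$. Over $\QQ$ this
is Chevalley's theorem, and there are no denominators because $\nu$ is surjective modulo every
prime.

This applies to $P$, to $S$ and to the product $D$ of all coroots. The superscript $\rs$ will
denote the locus $D\neq0$. We have $\nu^{-1}(\fg^{*\rs})=G/T\times\ft^{*\rs}$, and $\nu$ is
\'etale there. Its degree is $|W|$, as in characteristic $0$. So $\nu$ is a $W$-torsor over
$\fg^{*\rs}$.

Call $(G,\rho)$ \emph{adapted} if all coroots are indivisible and some character $\sigma$ of
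$G$ satisfies $\la\sigma,\lambda_i\ra=1$ for all $i$. Then $\eta_0=d\sigma$ is a $G$-fixed
point of $\Lambda(\ZZ)$, and $\nu^{-1}(\eta_0)$ is the whole flag variety.

A \emph{cover} of $(G,\rho)$ is a central extension $G'\to G$ by a split torus, together with a
$W$-equivariant lifting of the set $\{\lambda_i\}$, such that the resulting pair $(G',\rho')$
is adapted. Covers exist. Indeed, choose a central extension $G^z$ by a split torus with simply
connected derived group. A cocharacter and any lift of it have the same stabilizer in $W$,
because the coroot lattice of $G^z$ maps injectively. So there is an equivariant lifting
$\lambda\mapsto\lambda^z$ of all cocharacters. Take $G'=G^z\times\Gm$ and
$\lambda'=(\lambda^z,1)$. This choice works for all $\rho$ at once. For any cover,
$\Lambda=\Lambda'\cap\fg^*$.

\begin{Prop}\label{P:h}
The map $h_T$ extends to a $G$-equivariant morphism $h:\Lambda\to G$ with the following
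properties.
\begin{enumerate}
\item $\Ad_{h(\xi)}\xi=\xi$ and $\la\xi,dh\,h^{-1}\ra=dS$.
\item Let $Q=MU_Q$ be a parabolic subgroup and $\xi\in\Lambda\cap\fu_Q^\perp$. Then
$h(\xi)\in h_M(\xi|_{\operatorname{Lie}M})U_Q$, where $h_M$ is the same map for $M$.
\item $h_{\rho_1\oplus\rho_2}=h_{\rho_1}h_{\rho_2}$.
\end{enumerate}
\end{Prop}

\begin{proof}
We may construct $h$ for a cover, restrict it to $\Lambda$ and project to $G$. So assume that
$(G,\rho)$ is adapted. The formula $h(\Ad_x\eta)=xh_T(\eta)x^{-1}$ defines $h$ on
$\Lambda^{\rs}$, which is dense in every fibre of $\Lambda$ over $\ZZ$. Since $\Lambda$ is
normal and $G$ is affine, it suffices to extend $h$ in characteristic $0$.

There we identify $\fg^*$ with $\fg$ and use \cite[2.1.1 and 2.4.7]{Ng}. These results say that
the regular centralizer $J$ over $\ft/W$, pulled back to $\fg$, maps equivariantly to the scheme
of centralizers. They also say that a section of $J$ over $V\subset\ft/W$ is a $W$-equivariant
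map $f:V\times_{\ft/W}\ft\to T$ such that $\alpha(f(\eta))\ne-1$ whenever $s_\alpha\eta=\eta$.
For such $\eta$ we have
\[
\alpha(h_T(\eta))=\prod_i\la\eta,\lambda_i\ra^{\la\alpha,\lambda_i\ra}=1,
\]
because the factors for $\lambda$ and $s_\alpha\lambda$ cancel. So $h$ extends.

It is enough to check (1)--(3) at regular semisimple points in characteristic $0$. For (2), such
a point of $\fu_Q^\perp$ is $Q$-conjugate to a point of $\ft^*$. For the second formula in (1),
write $\xi=\Ad_x\eta$. The terms containing $dx$ cancel because $h(\xi)$ fixes $\xi$. What
remains is $\sum_i\la\eta,\lambda_i\ra\,d\log\la\eta,\lambda_i\ra=dS$. The rest is clear.
\end{proof}

Thus $L=\{(h(\xi),\xi):\xi\in\Lambda\}$, with the function $S$, is a Lagrangian in $T^*G$. We
identify $L_0$ with $\Lambda_0$. We shall use the following lemma several times.

\begin{Lem}\label{L:pi1}
Let $Y'\to Y$ be a proper surjective map of smooth geometrically connected $F$-varieties. Assume
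that some geometric fibre is connected. Then a local system on $Y$ which is trivial on $Y'$ is
trivial.
\end{Lem}

\begin{proof}
If the map factors through a connected finite \'etale cover of $Y$, it is surjective onto that
cover. The connected fibre shows that the cover has degree one. So $\pi_1(Y')\to\pi_1(Y)$ is
surjective.
\end{proof}

\subsection{The perverse sheaf $\Phi_{G,\rho,\psi}$}
For a function $\phi$ on $G(R')$ and $x\in G(R')$ put $\phi^x(g)=\phi(xgx^{-1})$.

\begin{Thm}\label{T:constr}
Let $(G,\rho)$ be adapted. There is a unique complex $\Phi$ of type $(L,S)$ such that
\begin{equation}\label{E:norm}
\chi(\Phi)^x\,\delta_U=\chi(\Phi_T)\,\delta_U
\qquad\text{for all $R'$ and all }x\in G(R').
\end{equation}
It is conjugation equivariant.
\end{Thm}

\begin{proof}
For open $V\subset\Lambda_0$ write $\wt V=\nu^{-1}(V)$. This is a smooth geometrically
irreducible variety.

\emph{Step 1: the defect.} Let $K$ have the type given by the part of $L$ above $V$. On
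$\bG\times\bG$ consider the complex $\mathcal K_{(x,g)}=K_{xgx^{-1}}$. Since $h(\xi)$ fixes
$\xi$, Lemma~\ref{L:funct} shows that it has type
\[
\{(x,0;\,h(\xi),\xi):\ \Ad_{\bar x}\bar\xi\in V\}.
\]
Convolve it with $\delta_U$ in the variable $g$. By the same lemma the result has type
\[
\{(x,0;\,h(\xi)u,\xi):\ \xi\in\fu^\perp,\ \Ad_{\bar x}\bar\xi\in V,\ u\in U\}.
\]
By Proposition~\ref{P:h}(2) and \eqref{E:LB}, this is an open part of the type of
$\ql\boxtimes(\Phi_T\star\delta_U)$. So on this part the two complexes differ by a rank one local
system on the variety of triples $(\bar x,\bar\xi,\bar u)$.

Both trace functions are right $U(R')$-invariant, and $\chi(\Phi_T)\delta_U$ is invariant under
conjugation by $B(R')$. By Corollary~\ref{C:type}(3), the traces of the local system therefore
depend only on the image of the triple in $\wt V$. The map to $\wt V$ is a Zariski locally trivial
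fibration with connected fibres. So the local system descends, by Chebotarev's theorem, to a local
system $\wt E_K$ on $\wt V$. By construction
\begin{equation}\label{E:defect}
e_\xi\,\chi(K)^x\,\delta_U=\chi(\wt E_K)(\bar x,\xi)\cdot e_\xi\,\chi(\Phi_T)\,\delta_U\ne0
\end{equation}
for $\xi\in\fu^\perp(F')$ with $\Ad_{\bar x}\xi\in V$. Also
$\wt E_{E\cdot K}=\nu^*E\otimes\wt E_K$.

For $V=\Lambda_0$, condition \eqref{E:norm} says that $\wt E_\Phi$ is trivial. The fibre
$\nu^{-1}(\eta_0)$ is connected, so uniqueness follows from Corollary~\ref{C:type}(1) and
Lemma~\ref{L:pi1}.

\emph{Step 2: the defect is $W$-invariant on $\wt V^{\rs}$.} Take $\eta\in\ft^{*\rs}(F')$ and
$x\in G(R')$ with $\Ad_{\bar x}\eta\in V$, and put $\phi=e_\eta\chi(K)^x$. The points of $\wt V$
above $\Ad_{\bar x}\eta$ correspond to the Borel subgroups $B'=TU'$ containing $T$. Let $c_{B'}$ be
the trace of $\wt E_K$ at such a point. Since $\chi(\Phi_T)$ is $W$-invariant, \eqref{E:defect}
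gives
\[
\phi\,\delta_{U'}=c_{B'}\,e_\eta\chi(\Phi_T)\delta_{U'} .
\]
Step 1 with the order of convolution reversed gives a scalar $c$ with
$\delta_U\phi=c\,\delta_Ue_\eta\chi(\Phi_T)$. Computing $\delta_U\phi\,\delta_{U'}$ in two ways, we
get
\[
(c_{B'}-c)\,\delta_Ue_\eta\chi(\Phi_T)\delta_{U'}=0 .
\]
Multiply by $\chi(\Phi_T^\vee)$ and use \eqref{E:unitT}. This gives
$(c_{B'}-c)\,\delta_Ue_\eta\delta_{U'}=0$. The value of $\delta_Ue_\eta\delta_{U'}$ at $1$ is
positive, because $\la\eta,v\ra=0$ whenever $1+sv\in U(R')U'(R')$. So $c_{B'}=c$ for all $B'$. By
Chebotarev's theorem, $w^*\wt E_K\simeq\wt E_K$ on $\wt V^{\rs}$ for all $w\in W$.

\emph{Step 3: descent near $\eta_0$.} Choose $V$ containing $\eta_0$ and admitting a phase $f$, and
take $K=K_f$. Let $\Gamma=\pi_1(V^{\rs})$ and $\Gamma'=\pi_1(\wt V^{\rs})$, so that
$\Gamma/\Gamma'=W$. By Step 2, $\wt E_K$ defines a $\Gamma$-invariant character $\varepsilon$ of
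$\Gamma'$.

Let $V^{\mathrm{sh}}$ be the strict henselization of $V$ at $\eta_0$. Let $\Delta\subset\Gamma$ be
the image of the fundamental group of $V^{\rs}\times_VV^{\mathrm{sh}}$. The scheme
$\wt V\times_VV^{\mathrm{sh}}$ is regular and proper over $V^{\mathrm{sh}}$, and its closed fibre is
the flag variety. So it is irreducible and simply connected. Irreducibility gives
$\Gamma=\Gamma'\Delta$. Simple connectedness gives $\varepsilon=1$ on $\Gamma'\cap\Delta$. Hence
$\varepsilon$ extends to a character of $\Gamma$ which is trivial on $\Delta$.

Let $E$ be the corresponding local system on $V^{\rs}$. It is unramified along every divisor through
$\eta_0$. The hypersurface $D=0$ in $\fg_0^*$ is stable under dilations and under translations by
multiples of $\eta_0$. So all its irreducible components pass through $\eta_0$. By purity of the
branch locus, $E$ extends to $V$, and then $\nu^*E\simeq\wt E_K$. Replacing $K$ by $E^{-1}\cdot K$,
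we may assume that $\wt E_K$ is trivial.

\emph{Step 4: extension.} Let $N$ be the Goresky--MacPherson extension of $\mu K$ from the part above
$V$ to $\bG\times_{G_0}L_0$. Its extension by zero is homogeneous, so it equals $\mu\Phi$ for a
complex $\Phi$. We check that $\Phi$ has type $(L,S)$.

Let $V_1\subset\Lambda_0$ be another open set with a phase, and let $K_1$ be the corresponding
complex. Over $V\cap V_1$ we have $\mu K\simeq E_1\otimes\mu K_1$, and
$\nu^*E_1\simeq\wt E_{K_1}^{-1}$. So $\nu^*E_1$ extends to $\wt V_1$. A divisor in
$V_1\setminus V$ is not a component of $D=0$, since every such component meets $V$. So $\nu$ is finite
\'etale over its generic point, and $E_1$ is unramified along it. By purity $E_1$ extends to $V_1$. By
Corollary~\ref{C:type}(2), $N\simeq E_1\otimes\mu K_1$ over $V_1$. Thus $\Phi$ has type $(L,S)$. The
local system $\wt E_\Phi$ is trivial because it is trivial on the dense open set $\wt V$.

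\emph{Step 5: equivariance.} The complexes $\Phi_{xgx^{-1}}$ and $\ql\boxtimes\Phi$ have the same type.
So they differ by a local system on $G_0\times\Lambda_0$. Each $\chi(\Phi)^x$ again satisfies
\eqref{E:norm}, so by \eqref{E:defect} this local system has trace $1$ on $G_0\times\wt\Lambda_0$. It
is trivial by Lemma~\ref{L:pi1}.
\end{proof}

For arbitrary $(G,\rho)$ we define $\Phi_{G,\rho,\psi}$ as the direct image with compact supports of
the sheaf of a cover. By Lemma~\ref{L:funct} it has type $(L,S)$. It does not depend on the cover.
Indeed, two covers are dominated by their fibre product, and direct image from one adapted pair to
another preserves \eqref{E:norm}. The construction commutes with the passage from $R$ to $R'$.

\subsection{Proof of Theorem \ref{T:main}(3)}
The variety $L_0$ is affine, so extension by zero from it preserves perversity. By
Corollary~\ref{C:type}, $\mu\Phi$ and hence $\Phi$ are perverse. Equivariance descends from a cover.
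Clearly $\Phi\ne0$ if and only if $\Lambda_0\ne\emptyset$, that is, no $\lambda_i$ vanishes modulo $p$.

Let $\rho$ be good with respect to $\sigma$. Then $\sigma\circ h$ is the invariant polynomial
$P_\sigma$ extending $\prod_i\lambda_i^{\la\sigma,\lambda_i\ra}$, and $P_\sigma$ vanishes outside
$\Lambda$. On the closure of $L$ we have $P_\sigma(\xi)=\sigma(g)\ne0$. So $L$ is closed in $T^*G$. By
Corollary~\ref{C:type}(2), $\mu\Phi$ and $\Phi$ are geometrically irreducible when they are non-zero.
\qed

\subsection{Proof of Theorem \ref{T:prop}}\label{SS:prop}
Direct image along a cover commutes with $\star$. So we may assume that the pairs are adapted while
proving (1), the first part of (2), and \eqref{E:inv} below.

\emph{Multiplicativity.} By Lemma~\ref{L:funct} and Proposition~\ref{P:h},
$\Phi_{G,\rho_1,\psi}\star\Phi_{G,\rho_2,\psi}$ has the type attached to $\rho_1\oplus\rho_2$. It
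satisfies \eqref{E:norm}, because both factors are central. So it is $\Phi_{G,\rho_1\oplus\rho_2,\psi}$.

\emph{Vanishing.} By the same two results, $\Phi\star\delta_{U_Q}$ and
$\Phi_{M,\rho,\psi}\star\delta_{U_Q}$ both have type
\[
\{(h(\xi)u,\xi):\ \xi\in\Lambda\cap\fu_Q^\perp,\ u\in U_Q\}.
\]
They are right $\bU_Q$-invariant, so they differ by a local system $E$ on
$Y=(\Lambda\cap\fu_Q^\perp)_0$. Let $Y'$ be the variety of pairs $(B',\xi)$, where $B'\subset Q$ is a
Borel subgroup with unipotent radical $U'$, and $\xi\in Y$ vanishes on $\fu'$. By \eqref{E:norm} for
$G$ and for $M$, the two trace functions become equal after multiplication by $\delta_{U'}$. By
\eqref{E:defect}, $E$ has trace $1$ on $Y'$. The fibre of $Y'\to Y$ over $\eta_0$ is connected, so $E$
is trivial. Hence $\Phi\star\delta_{U_Q}\simeq\Phi_{M,\rho,\psi}\star\delta_{U_Q}$. This is the inverse
image of statement (1) under $\bG\to\bG/\bU_Q$, and that inverse image functor is fully faithful.

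\emph{Inversion.} Put $\Phi^\vee=\iota^*\Phi_{G,\rho,\psi^{-1}}$. It has type
$(\{(h(\xi)^{-1},\xi)\},-S)$. Put $e=\ql|_{\Lambda_0}\cdot\delta_1$, so that
$\chi(e)=\sum_{\xi\in\Lambda(F)}e_\xi$. We claim that
\begin{equation}\label{E:inv}
\Phi\star\Phi^\vee\simeq e .
\end{equation}
Both sides have type $(\{1\}\times\Lambda,0)$, so they differ by a local system on $\Lambda_0$. By
\eqref{E:norm} and \eqref{E:unitT}, their trace functions agree after multiplication by any conjugate
of $\delta_U$. So the local system is trivial on $\wt\Lambda_0$, and Lemma~\ref{L:pi1} gives
\eqref{E:inv}.

\emph{Exactness.} Now $(G,\rho)$ is arbitrary. Let $j:\bG\times\Lambda_0\to\bG\times\fg_0^*$ be the
affine open embedding. Then $\mu(e\star A)=j_!j^*\mu A$. So $e\star$ is $t$-exact, and its image
$\mathcal C$ is stable under perverse truncation. By \eqref{E:inv}, the functors $\Phi\star$ and
$\Phi^\vee\star$ are mutually inverse on $\mathcal C$. Both are left $t$-exact, because multiplication
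on $\bG$ is affine. So both are $t$-exact on $\mathcal C$. Finally $\Phi\star A=\Phi\star(e\star A)$
for every $A$.

If $A$ is irreducible, so is $\mu A$. Hence
$\End(\Phi\star A)=\End(e\star A)=\End(j^*\mu A)$ consists of scalars. Thus \emph{$\Phi$ is admissible
whenever it is geometrically irreducible}.

\emph{Duality.} Let $\rho$ be good and $\Phi\neq0$. The stalk of \eqref{E:inv} at $1$ gives
\[
H_c^0(\bG,\Phi\otimes\Phi_{G,\rho,\psi^{-1}})=H_c^{2d}(\Lambda_0,\ql)(d)=\ql ,
\qquad d=\dim G_0.
\]
So there is a non-zero Frobenius invariant map $\Phi_{G,\rho,\psi^{-1}}\to\mathbb D\Phi$. It is an
isomorphism by irreducibility. The statements about $*$ now follow from those about $\star$ by
Verdier duality. \qed

\subsection{Proof of Theorem \ref{T:main}(1) and (2)}\label{SS:eigen}
Let $G'\to G$ be a cover with kernel $Z$. Then $G'(R)\to G(R)$ is surjective, and $\bX'_w\to\bX_w$ is a
$Z(R)$-torsor by Lang's theorem. So $H_{\theta,w}$ and $\gamma_{w,\rho,\psi}(\theta)$ do not change
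when $\theta$ is pulled back. We may therefore assume that $(G,\rho)$ is adapted. Then $\Phi$ and
$\Phi_T$ are admissible.

Since $\chi(\Phi)=\chi(e)\chi(\Phi)$, we have $\gamma_\Phi(\pi)=0$ if the leading terms of $\pi$ lie
outside $\Lambda$. By Lemma~\ref{L:lead} and \ref{SS:gauss}, this proves (1) when
$\gamma_{w,\rho,\psi}(\theta)=0$.

The sheaf $\Phi$ is mixed, since it is built from the complexes $K_f$ and from rank one local systems.
It is irreducible, hence pure of some real weight $a$. For a pure perverse sheaf of weight $0$, Verdier
duality replaces the trace function by its complex conjugate (Gabber; see \cite[Lemma~1.8.1]{Ka}). So
$\chi(\Phi^\vee)(g)=q^{-a}\,\overline{\chi(\Phi)(g^{-1})}$. By \eqref{E:inv},
\begin{equation}\label{E:abs}
|\gamma_\Phi(\pi)|^2=q^a\quad\text{for all $\pi$ with leading terms in }\Lambda .
\end{equation}

Fix $w$ and $w'$. Consider the ratios $\gamma_\Phi(\pi)/\gamma_{w,\rho,\psi}(\theta)$, where $\pi$
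occurs in $H_{\theta,w}$ and the denominator is non-zero. By Proposition~\ref{P:DL} with $\Psi=\Phi_T$,
they all lie on one open ray. By \eqref{E:abs} they all have the same absolute value. So they are all
equal, and it suffices to compute one of them.

Let $\vartheta$ be a character of $R^\times$ which is non-trivial on $1+sR$. Let $\pi_0$ and $\theta_0$
be the characters $\vartheta\circ\sigma$ of $G(R)$ and of $T_w$. The map $\sigma$ sends $\bX_w$
equivariantly onto the finite set $R^\times$. So $\pi_0$ occurs in the top degree of $H_{\theta_0,w}$.
For $[F':F]=k$ put
\[
g_k=(-1)^r|R|^{-k/2}\sum_{x\in R'^\times}\psi(\Tr x)\,\vartheta(\operatorname{Nm}x).
\]
Then $\gamma_{w,\rho,\psi}(\theta_0)$ is the product of the $g_k$ over the cycle lengths $k$ of $w'$.
On the other hand, \eqref{E:norm} gives $\gamma_\Phi(\pi_0)=g_1^n$.

Apply Proposition~\ref{P:ST} to the sheaf $\cL_\psi\la r\ra$ for the group $\Gm$. The $\vartheta$-part
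of $\cH(K)$ sits in degree $0$, has some dimension $m$, and Frobenius acts on it by a scalar $z$. The
trace formula gives $g_k=mz^k$. Since $|g_k|=1$ for all $k$, we get $m=1$ and $g_k=g_1^k$. So the ratio
for $\pi_0$ is $1$. This proves (1). It also shows that $a=0$, which proves (2). \qed

\subsection{Proof of Theorem \ref{T:main}(4)}
For an ideal $\fa$ let $G[\fa]$ be the kernel of $G(R')\to G(R'/\fa R')$, and similarly for $U$. By
hypothesis $\Lambda_0^{\rs}\ne\emptyset$. Let $\Phi'$ be another sheaf with the stated properties.

\emph{Split points.} Let $\eta\in\ft^{*\rs}(F')$, and let $\pi$ be a representation of $G(R')$ with
$e_\eta\pi\ne0$. We claim that $\pi$ has a non-zero $U(R')$-fixed vector. Choose a composition series
$sR=\fa_1\subset\dots\subset\fa_{r-1}=\fm$. The group $U[\fa_1]$ acts trivially on $e_\eta\pi$. Suppose
that $U[\fa_{i-1}]$ has non-zero invariants in $e_\eta\pi$. Then $U[\fa_i]$ acts on them through its
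abelian quotient $\fu(F')$.

The group $G[\Ann\fa_{i-1}]$ commutes with $G[\fa_{i-1}]$, so it preserves these invariants. Its
commutators with $G[\fa_i]$ lie in $1+s\fg(F')$ and are given by the Lie bracket. So it can shift an
eigencharacter of $\fu(F')$ by the linear form $\la\eta,[y,\cdot]\ra$, for any $y\in\fg(F')$. Since
$D(\eta)\ne0$, every linear form on $\fu$ arises in this way. Hence $U[\fa_i]$ has non-zero invariants.
By induction $e_\eta\pi$ contains a non-zero $U[\fm]$-fixed vector. Its average over $U(F')$ is
non-zero, because $\eta$ has trivial stabilizer in $U(F')$. This proves the claim.

So every irreducible $\pi$ with $e_\eta\pi\neq0$ occurs in some $H_{\theta,1}$. By (1),
$e_\xi\chi(\Phi')=e_\xi\chi(\Phi)$ for all $G(F')$-conjugates $\xi$ of $\eta$. Thus $\mu\Phi'$ and
$\mu\Phi$ have the same traces over the $W$-torsor $\wt\Lambda_0^{\rs}$. By Corollary~\ref{C:type}(2)
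they are isomorphic and geometrically irreducible there. Hence over $\Lambda_0^{\rs}$ they differ by the
local system attached to a character $\varepsilon$ of $W$.

\emph{The character $\varepsilon$ is trivial.} Fix $w$, and enlarge $F$ so that two conditions hold.
First, there is a $w\Fr$-fixed $\eta\in\ft^*(\overline F)$ with $P(\eta)D(\eta)\ne0$. Second, $T_w$
contains an element $t_0$ of order prime to $p$ whose centralizer in $\bG$ is $\bT$. Choose $x_0$ with
$\Lang(x_0)=\dot w$. Then $g_0=x_0t_0x_0^{-1}$ lies in $G(R)$, and the fixed locus of $(g_0,t_0^{-1})$
on $\bX_w$ is $x_0T_w$.

By \cite[Theorem~3.2]{DL}, the Lefschetz number of an automorphism of finite order is that of its
$p$-part on the fixed locus of its prime-to-$p$ part. So for $t_1$ in the $p$-part of $T_w$, the
Lefschetz number of $(g_0,t_0^{-1}t_1)$ is $|T_w|$ if $t_1=1$, and $0$ otherwise. It follows that every
character of the $p$-part occurs in $H_c^*(\bX_w,\ql)$. In particular $H_{\theta,w}\ne0$ for some
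$\theta$ with leading term $\eta$.

By Lemma~\ref{L:lead}, the leading terms of its constituents lie in $\Lambda_0^{\rs}$. The same lemma
shows that their Frobenius class in the $W$-torsor is that of $w^{\pm1}$. So $\chi(\Phi')$ acts on
$H_{\theta,w}$ as $\varepsilon(w)\gamma_{w,\rho,\psi}(\theta)$. Since
$\gamma_{w,\rho,\psi}(\theta)\ne0$, we get $\varepsilon(w)=1$.

The irreducible perverse sheaves $\mu\Phi'$ and $\mu\Phi$ thus have isomorphic non-zero restrictions to
an open set. Hence $\Phi'\simeq\Phi$. \qed

\subsection{Proof of Theorem \ref{T:even}}
Here $\fa^2=0$ and $|\fa|^2=|R|$. For $\xi\in\fg^*(R/\fa)$ let $e^\fa_\xi$ be the idempotent with
$e_\xi^\fa(1+v)=|\fa|^{-d}\psi(\la\xi,v\ra)$ for $v\in\fg\otimes\fa$. These idempotents sum to $1$.

Let $(Z,a,f)$ be a phase for any Lagrangian $(L',S')$ in $T^*G$. In $e^\fa_\xi\chi(K_f)$, sum first over
a fibre of $Z(R)\to Z(R/\fa)$. That sum vanishes unless $df\equiv a^*\xi$ modulo $\fa$, and then all its
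terms are equal. Hence
\begin{equation}\label{E:even}
\chi(K_f)=\sum_{l=(g,\xi)\in L'(R/\fa)}\psi(S'(l))\,e^\fa_\xi\cdot g ,
\end{equation}
where each $l$ is lifted to $L'(R)$ in any way. The same holds over $R'$, and with $G\times G$ in place
of $G$. The right side does not involve $f$. So complexes given by two phases for the same Lagrangian
differ by the trivial local system.

Suppose that $(G,\rho)$ is adapted. For $K=K_f$, both complexes compared in Step 1 of
Theorem~\ref{T:constr} come from phases, so $\wt E_K$ is trivial. Then the local systems $E$ and $E_1$ of
Steps 3 and 4 are trivial too. So $\mu\Phi$ is locally isomorphic to $\mu K_f$, with no twist. By
Lemma~\ref{L:funct} this remains true for arbitrary $(G,\rho)$. Thus $\chi(\Phi)$ is given by
\eqref{E:even} for $(L,S)$, which is the assertion. \qed

\subsection{Non-split groups}\label{SS:nonsplit}
Any reductive group scheme over $R$ is obtained from a split $G$ by replacing $\Fr$ with $\tau\Fr$, where
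$\tau$ is a pinned automorphism of some finite order $k$. Assume that $\tau$ preserves $\rho$. Define
$T_w$ and $w'$ using $w\tau$ in place of $w$. We claim that $\Phi$ has a Weil structure for $\tau\Fr$
which satisfies Theorem~\ref{T:main}(1) and (2).

First we lift $\tau$ to a cover. Take the fibre product over $G$ of the $k$ extensions
$G^z\to G\xrightarrow{\tau^i}G$, and multiply it by $\Gm$. Lift $\lambda$ to
$(((\tau^{-i}\lambda)^z)_i,1)$. Then $\tau$ acts by a cyclic shift, preserving $\rho'$ and $\sigma$. As in
\ref{SS:eigen}, we may now assume that $(G,\rho)$ is adapted and that $\sigma\tau=\sigma$.

The uniqueness in Theorem~\ref{T:constr} gives $\tau^*\Phi\simeq\Phi$. Let $\cL$ be the rank one character
sheaf with trace function $\vartheta\circ\sigma$. By Theorem~\ref{T:prop}(1) and the equality $m=1$ in
\ref{SS:eigen}, the space $H_c^*(\bG,\Phi\otimes\cL)$ is a line in degree $0$. Normalize the isomorphism
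$\tau^*\Phi\simeq\Phi$ so that it acts trivially on this line. This defines a Weil structure for $\tau\Fr$,
and the eigenvalue on $\pi_0$ is unchanged over every $R'$.

The rest of \ref{SS:eigen} applies as it stands. Section~\ref{S:DL} uses only that the Frobenius map
preserves $\bT$ and $\bU$. Formula \eqref{E:abs} holds for some $a$, because $\Phi$ and $e$ have only scalar
endomorphisms, so that \eqref{E:inv} and the duality isomorphism respect the new Weil structures up to
constants. \qed

\end{document}
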